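\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}

\title[Planar cavity flows with arbitrary vorticity]{Exact growth law and well-posedness for compressible planar cavity flows with arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the shape at infinity of symmetric planar subsonic cavity flows whose vorticity need not be small and need not decay. The free boundary satisfies $h(s)=\sqrt{2D}\,V(s)+O(1)$, where $D$ is the drag and $V(s)\asymp\sqrt{s}$ is an explicit function of the incoming shear flow. The remainder is optimal. This sharpens Zhang's estimate $s^{1/2-\delta}\le h(s)\le s^{1/2+\delta}$ and removes its assumptions of flatness, non-stagnation and decay of vorticity. We characterize the shear flows for which $h(s)/\sqrt{s}$ converges. We also prove existence and uniqueness for monotone noses, below a speed that does not depend on the vorticity. For wedges and other convex nose profiles, this speed is the speed of sound.
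\end{abstract}
\maketitle
2020 {\bf MSC.} 76B10, 76G25, 35R35, 35B40.

\section{Introduction}
An infinite cavity is a region of constant pressure that trails a body in a stream. For planar incompressible irrotational flows, conformal mapping shows that the cavity is asymptotically a parabola, and a formula going back to Levi-Civita \cite{LC07} relates its aperture to the drag; see \cite{BZ57,G60}. Existence for curved obstacles is due to Leray \cite{L35}. Irrotational subsonic cavities were constructed by Berg \cite{B62} and, with axial symmetry, by Alt-Caffarelli-Friedman \cite{ACF85}. For incompressible axially symmetric cavities, Levinson's growth law \cite{L46} was recently justified by Li-Lin-Weiss-Xie \cite{LLWX26}.

Vorticity destroys the linear structure of the hodograph method, and much less is known. Cheng-Du-Zhang \cite{CDZ17} solved the incompressible rotational cavity problem in a channel. Compressible rotational flows were constructed by Chen-Du-Xie-Xin \cite{CDXX16} past a wall, and by Li-Shi-Tang-Xie \cite{LSTX} for jets. The work closest to ours is that of Zhang \cite{Z26}, who proved that the free boundary $x_2=h(x_1)$ of a planar subsonic cavity is regularly varying of index $\frac12$, so that
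\begin{equation}\label{zhang}
s^{\frac12-\delta}\le h(s)\le s^{\frac12+\delta}\quad\mbox{for each }\delta>0\mbox{ and all large }s.
\end{equation}
It is assumed there that the flow is asymptotically flat and has no stagnation point, that $h$ is increasing, and that the Bernoulli function $\mathcal B(\psi)$ has a limit and satisfies $\psi\mathcal B'(\psi)\to0$ as $\psi\to\infty$. The well-posedness of compressible rotational cavity flows is recorded in \cite{Z26} as an open problem.

In this paper we drop these assumptions and replace \eqref{zhang} by an expansion with a bounded remainder. We then construct the flows and show that they are unique.

\subsection{Problem formulation}
Let $P$ be the pressure minus the cavity pressure. We write the equation of state as $\rho=\varrho(P)$, where $\varrho$ is positive, nondecreasing and $C^2$ on an open interval $I\ni0$. The steady Euler equations are
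\begin{equation}\label{euler}
\nabla\cdot(\rho\uu)=0,\qquad\rho\,\uu\cdot\nabla\uu+\nabla P=0.
\end{equation}
The speed, Mach number, enthalpy and Bernoulli function are
\[
q=|\uu|,\qquad M=q\sqrt{\varrho'(P)},\qquad\Pi(P)=\int_0^P\frac{dP'}{\varrho(P')},\qquad B=\frac{q^2}{2}+\Pi(P).
\]
Put $\rho_0=\varrho(0)$, and let $c_0=\varrho'(0)^{-1/2}\in(0,\infty]$ be the sound speed at the cavity pressure. Incompressible fluids are included.

By symmetry we consider only the upper half of the flow. Its boundary $\Gamma$ is a simple curve that tends to infinity in both directions. It consists, in this order, of the axis $\Gamma_-=(-\infty,-L]\times\{0\}$, a compact arc $\Gamma_0$ (the nose), and the free boundary $\Gamma_+$. The fluid occupies the domain $\Omega$ on the left of $\Gamma$.

\begin{definition}\label{def. flow}
A cavity flow is a solution $(P,\uu)\in C^1(\Omega)$ of \eqref{euler} with a stream function $\psi\in C(\overline\Omega)$, $\rho\uu=(\psi_{x_2},-\psi_{x_1})$, which vanishes on $\Gamma$, such that the following hold outside some compact set:
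\begin{itemize}
\item[(A1)] $\Gamma$ is $C^1$, $(P,\uu)$ is $C^1$ up to $\Gamma$, $P=0$ on $\Gamma_+$, and $\psi\ge0$.
\item[(A2)] $M\le1$, and $P\ge P_*$ for some $P_*\in I$.
\item[(A3)] $B$ takes its values in a compact subset of $(0,c_0^2/2)$.
\end{itemize}
\end{definition}

The lower bound in (A2) excludes vacuum. For a gas with a convex pressure law $p(\rho)$, it follows from $M\le1$ and $B>0$. Condition (A3) says that each streamline, if brought to the cavity pressure, would be uniformly subsonic and not at rest. It is the condition on the incoming flow in \cite[Definition 1.1]{Z26}. Nothing is assumed about the shape of $\Gamma_+$ or about the limit of the flow at infinity.

The drag on the upper half of the nose is the momentum flux
\begin{equation}\label{drag}
D=\int_\gamma u_1\,d\psi+P\,dx_2,
\end{equation}
where $\gamma$ is any arc in $\Omega$ from a far point of $\Gamma_-$ to a far point of $\Gamma_+$. It does not depend on $\gamma$. If the flow is regular up to the nose and $P=0$ on all of $\Gamma_+$, it equals the pressure force $\int_{\Gamma_0}P\,dx_2$.

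\begin{definition}\label{def. shear}
A shear profile is a function $U\in C^1([0,\infty))$ with $0<\inf U\le\sup U<c_0$. We associate with it
\[
\Psi(t)=\rho_0\int_0^tU,\qquad a(t)=\rho_0U(t)^2,\qquad b(t)=\frac{\rho_0U(t)^2}{1-U(t)^2/c_0^2}.
\]
For real $\xi\ne0$, let $\phi_\xi$ be the decaying solution of $(b\phi')'=\xi^2a\phi$ with $\phi(0)=1$, and put
\begin{equation}\label{symbol}
m(\xi)=-b(0)\phi_\xi'(0),\qquad m_+(\zeta)=\exp\Big(\frac1\pi\int_0^\infty\frac{\zeta\log m(\xi)}{\zeta^2+\xi^2}\,d\xi\Big)\quad(\operatorname{Re}\zeta>0).
\end{equation}
The function $m_+$ extends continuously to the imaginary axis, and we define
\begin{equation}\label{W}
W(s,t)=\frac1{2\pi}\int_\R\frac{e^{is\xi}\phi_\xi(t)-1}{i\xi\,m_+(i\xi)}\,d\xi,\qquad V(s)=W(s,0).
\end{equation}
\end{definition}

We show in Appendix~\ref{app. ODE} that
\begin{equation}\label{V}
\int_0^\infty e^{-\zeta s}V'(s)\,ds=\frac1{m_+(\zeta)},\qquad V(s)\asymp s^{1/2},\qquad V'(s)\asymp s^{-1/2}\quad(s>0).
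\end{equation}

\subsection{Main results}
Our first result is the growth law.

\begin{theorem}\label{thm. main}
Every cavity flow has the following properties.
\begin{itemize}
\item[(1)] Outside a compact set, $u_1$ has a positive lower bound, $\Gamma_+$ is a graph $x_2=h(x_1)$ over a half-line $[s_0,\infty)$, and $B=\frac12U(t)^2$ with $t=\Psi^{-1}(\psi)$, for a unique shear profile $U$. We call $U$ the incoming profile.
\item[(2)] One has $D\ge0$. For $A=\sqrt{2D}$ or $A=-\sqrt{2D}$, one has as $|x|\to\infty$
\[
x_2=t+A\,W(x_1,t)+O(1),\qquad|P|+|u_2|=O(|x|^{-1/2}),
\]
and as $s\to\infty$
\begin{equation}\label{law}
h(s)=A\,V(s)+O(1),\qquad h'(s)=A\,V'(s)+O(s^{-1}).
\end{equation}
\item[(3)] If $D=0$, then $h(s)=O(s^{-1/2})$.
\end{itemize}
In particular, if $\limsup_{s\to\infty}h(s)>0$, as is the case in \cite{Z26}, then $D>0$ and
\[
h(s)=\sqrt{2D}\,V(s)+O(1),\qquad C^{-1}\sqrt s\le h(s)\le C\sqrt s\quad\mbox{for large }s.
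\]
\end{theorem}

Our second result decides when the cavity is asymptotically a parabola. Set
\[
\kappa(s)=\Big(\int_0^sa(t)\,dt\Big)^{1/2}\Big(\int_0^s\frac{dt}{b(t)}\Big)^{-1/2}.
\]

\begin{theorem}\label{thm. parabola}
Consider a cavity flow with $\limsup_{s\to\infty}h(s)>0$.
\begin{itemize}
\item[(1)] As $s\to\infty$, one has $h(\lambda s)/h(s)\to\sqrt\lambda$ for all $\lambda>0$ if and only if $\kappa(\lambda s)/\kappa(s)\to1$ for all $\lambda>0$. In that case
\[
h(s)^2\sim\frac{8D}{\pi\kappa(s)}\,s.
\]
\item[(2)] The limit of $h(s)/\sqrt s$ exists if and only if that of $\kappa(s)$ does.
\end{itemize}
In particular, if $U(t)\to U_\infty$, as is assumed in \cite{Z26}, then
\begin{equation}\label{LC}
\lim_{s\to\infty}\frac{h(s)^2}{s}=\frac{8D\sqrt{1-U_\infty^2/c_0^2}}{\pi\rho_0U_\infty^2}.
\end{equation}
\end{theorem}

For constant $U$, \eqref{LC} is Levi-Civita's formula with the Prandtl-Glauert factor. The point here is that it survives vorticity, however slowly $U$ converges.

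Our third result is the well-posedness. Let $\Gamma_0$ be the graph of a function
\[
N\in C^{1,1}([-L,0]),\qquad N(-L)=0<N(0),\qquad0\le N'\le K,\qquad N''\ge-\beta,
\]
where $\beta\ge0$. We call a cavity flow past $N$ \emph{regular} if $\Gamma_+$ is a graph over $[0,\infty)$ on which $P=0$, and if on $\overline\Omega\setminus\{(-L,0)\}$ the flow is continuous with $u_1>0$ and $M<1$. Continuity at $(0,N(0))$ contains the smooth fit condition $h'(0)=N'(0)$.

\begin{theorem}\label{thm. exist}
Let $\varrho$ be concave and $I\supset[0,\infty)$, as for polytropic gases and incompressible fluids.
\begin{itemize}
\item[(1)] For each shear profile $U$, there is at most one regular cavity flow past $N$ with incoming profile $U$.
\item[(2)] There is $U_*=U_*(\varrho,L,K,\beta)\in(0,c_0]$ such that this flow exists for every shear profile $U\in C^2([0,\infty))$ with $U'(0)\le0$ and $\sup U<U_*$. It satisfies $h'\ge0$ and $D>0$.
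\item[(3)] One has $U_*=c_0$ if $\beta=0$, and $U_*\to c_0$ as $\beta\to0$. If $\varrho$ is constant on $I=\R$, then $U_*=\infty$.
\end{itemize}
\end{theorem}

The condition $U'(0)\le0$ holds whenever the symmetric incoming flow is differentiable across the axis. For a gas and $\beta>0$, we do not claim that $U_*$ is the speed at which the flow first becomes sonic.

\begin{remark}
The remainder $O(1)$ in \eqref{law} cannot be replaced by $o(1)$. For Kirchhoff's flow with $\rho=U=1$ past a plate of half-width $2+\frac\pi2$, the free boundary is $s=\int_1^\varphi\sqrt{1-1/r}\,dr$, $h=2\sqrt\varphi+\frac\pi2$. Thus $h(s)=2\sqrt s+\frac\pi2+o(1)$.
\end{remark}

\begin{remark}
All the alternatives in Theorem~\ref{thm. parabola} occur. Theorem~\ref{thm. exist} gives a flow past any wedge for each of the following profiles, if $0<3U_0<c_0$.
\begin{itemize}
\item For $U=U_0(2+\cos t)$, the vorticity does not decay, and $h(s)/\sqrt s$ converges.
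\item For $U=U_0(2+\sin\log\log(e+t^2))$, one has $tU'(t)\to0$ and $h$ is regularly varying, but $h(s)/\sqrt s$ has no limit.
\item For $U=U_0(2+\sin\log(1+t^2))$, $tU'(t)$ is bounded, and $h$ is not regularly varying.
\end{itemize}
So $V$ cannot in general be replaced by a multiple of $\sqrt s$.
\end{remark}

\subsection{Key ideas}
First, the pressure $P$ and the flow angle $\theta$ satisfy a first order system in which the vorticity does not appear. The Jacobian of $(P,\theta)$ has a sign, and we show that it is integrable near infinity on a set $\{P<\delta\}$. A degree argument shows that each excursion of $P$ away from zero costs a fixed amount of this integral. This gives flatness. The use of quasiconformal maps for subsonic flows is classical, see Finn-Gilbarg \cite{FG57}, and the flow angle is the main tool in the rigidity theorems of Hamel-Nadirashvili \cite{HN17}.

Second, as in \cite{Z26}, we study the vertical shift of the streamlines through a mixed Dirichlet-Neumann problem and the boundary Harnack principle in a slit domain. We write the shift in von Mises coordinates, where its equation has divergence form and involves $U$ but not $U'$. This lets us keep the variable coefficients. The operator $(-\Delta)^{1/2}$ that appears in \cite{Z26} is then replaced by the Dirichlet-to-Neumann operator of a Krein string \cite{KM18}, and $V$ is the renewal function known from the theory of L\'evy processes \cite{KMR13}.

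Third, the conserved flux \eqref{drag} fixes the amplitude of the leading term. This is the classical momentum argument, and it is analogous to the use of the $J$-integral at a crack tip \cite{R68}.

\subsection{Organization of this paper}
\begin{itemize}
\item Section~\ref{sec. basic} collects the identities that we use.
\item Section~\ref{sec. flat} proves flatness and Theorem~\ref{thm. main} (1).
\item Section~\ref{sec. growth} completes the proofs of Theorems~\ref{thm. main} and~\ref{thm. parabola}.
\item Section~\ref{sec. exist} proves Theorem~\ref{thm. exist}.
\end{itemize}
The linear theory does not depend on Sections~\ref{sec. flat}--\ref{sec. exist} and is placed in the appendices. Appendix~\ref{app. ODE} studies $V$ and $W$, and Appendix~\ref{app. linear} gives decay estimates for the linearized equation.

\section{Basic identities for steady planar Euler flows}\label{sec. basic}
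\subsection{Conservation laws}
The function $B$ is constant along streamlines. The two momentum equations say that the forms
\begin{equation}\label{forms}
u_1\,d\psi+P\,dx_2\qquad\mbox{and}\qquad u_2\,d\psi-P\,dx_1
\end{equation}
are closed. The first vanishes along the far parts of $\Gamma_\pm$, so \eqref{drag} is independent of $\gamma$.

\subsection{Pressure and flow angle}
Where $q>0$, write $\uu=q\,e$, with $e=(\cos\theta,\sin\theta)$ and $n=(-\sin\theta,\cos\theta)$. The closed form $d\theta$ is well defined even if $\theta$ is not. Equations \eqref{euler} give $\partial_nP=-\rho q^2\partial_e\theta$, $\partial_eP=-\rho q\,\partial_eq$ and $\partial_e(\rho q)=-\rho q\,\partial_n\theta$. Hence
\[
\partial_e\theta=-\frac{\partial_nP}{\rho q^2},\qquad\partial_n\theta=\frac{1-M^2}{\rho q^2}\,\partial_eP.
\]
For every Lipschitz function $f$ we therefore have
\begin{equation}\label{jac}
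df\wedge d\theta=\sK\nabla P\cdot\nabla f\,dx,\qquad\sK=\frac{(1-M^2)\,e\otimes e+n\otimes n}{\rho q^2}.
\end{equation}
Suppose that $f$ has compact support in the part of $\overline\Omega$ where $q>0$ and the flow is $C^1$. Then Stokes' theorem gives
\begin{equation}\label{stokes}
\int_\Omega\sK\nabla P\cdot\nabla f\,dx=\int_\Gamma f\,d\theta.
\end{equation}

\subsection{Streamline coordinates}\label{subsec. mises}
Suppose that $u_1>0$, $M<1$ and $B=\frac12U(t)^2$ in a region where $X=(s,t)=(x_1,\Psi^{-1}(\psi))$ are coordinates. Set
\[
w=x_2-t,\qquad\tau=\frac{u_2}{u_1},\qquad\cH(\tau,P,t)=\rho_0U(t)\sqrt{1+\tau^2}\,\sqrt{U(t)^2-2\Pi(P)}.
\]
The last square root is $q$, and $\partial q/\partial P=-1/(\rho q)$. Thus
\begin{equation}\label{gradw}
w_s=\tau,\qquad1+w_t=\frac{\rho_0U}{\rho u_1}=-\cH_P,\qquad\rho_0Uu_2=\cH_\tau.
\end{equation}
The closedness of $dw$ and of the second form in \eqref{forms} reads
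\begin{equation}\label{system}
\tau_t+\partial_s(\cH_P)=0,\qquad P_t+\partial_s(\cH_\tau)=0.
\end{equation}
Conversely, a $C^1$ solution of \eqref{system} in the half-plane defines, through \eqref{gradw}, a flow that conserves mass, vertical momentum and $B$. Since $u_1>0$, this flow solves \eqref{euler}.

We have
\[
\cH_{\tau\tau}=\frac{\rho_0Uq}{(1+\tau^2)^{3/2}}>0,\qquad-\cH_{PP}=\rho_0U\sqrt{1+\tau^2}\,\frac{1-M^2}{\rho^2q^3}>0.
\]
With $\nabla^\perp=(-\partial_t,\partial_s)$, the system \eqref{system} is equivalent to
\begin{equation}\label{beltrami}
\nabla^\perp P=\sA\nabla\tau,\qquad\sA\xi\cdot\xi=\cH_{\tau\tau}\xi_1^2+\frac{(\xi_2+\cH_{\tau P}\xi_1)^2}{-\cH_{PP}},
\end{equation}
where $\sA=\sA(\tau,P,t)$ is symmetric and positive definite. By \eqref{gradw}, $\sA$ is also the Jacobian matrix of the map $\nabla w\mapsto(\cH_\tau,P)$ for fixed $t$.

Near $(\tau,P)=0$, the function $\cH$ is $C^3$ in $(\tau,P)$, uniformly in $t$. Its second order Taylor polynomial is $a-P+\frac a2\tau^2-\frac1{2b}P^2$. So for small $(\tau,P)$ we have $|\nabla w|\asymp|\tau|+|P|$ and, with $\sA_0=\operatorname{diag}(a,b)$,
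\begin{equation}\label{taylor}
\sA=\sA_0+O(|\nabla w|),\qquad(\cH_\tau,P)=\sA_0\nabla w+O(|\nabla w|^2).
\end{equation}
In the same way,
\begin{equation}\label{dragform}
\begin{aligned}
(u_1-U)\,d\psi+P\,dx_2&=P\tau\,ds+(\cH-\tau\cH_\tau-P\cH_P-a)\,dt\\
&=\omega[w]+O(|\nabla w|^3),
\end{aligned}
\end{equation}
where
\[
\omega[w]=b\,w_sw_t\,ds+\tfrac12(b\,w_t^2-a\,w_s^2)\,dt.
\]

\subsection{The mixed problem}\label{subsec. mixed}
Let $\HH=\{t>0\}$ and $\Sigma_\pm=\{\pm s>0,\ t=0\}$. We use the subsets of $\HH$
\[
B_r^+=\{|X|<r\},\quad\cE_r=\{|X|>r\},\quad\cA_r=\{r<|X|<2r\},\quad\cA_r^*=\{\tfrac r2<|X|<4r\}.
\]
We say that $v\in H^1_{loc}$ \emph{solves the mixed problem with right side $F$} if $v=0$ on $\Sigma_-$ and
\[
\int(\sA_0\nabla v-F)\cdot\nabla\varphi=0
\]
for all test functions $\varphi$ that vanish on $\Sigma_-$; they need not vanish on $\Sigma_+$. If $F=0$, we call $v$ a \emph{homogeneous solution}. Poincar\'e's inequality on semicircles gives, on every half-annulus,
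\begin{equation}\label{hardy}
\big\|v/|X|\big\|_{L^2}\le2\|\nabla v\|_{L^2}\quad\mbox{if $v$ vanishes on $\Sigma_-$ or on $\Sigma_+$}.
\end{equation}
Hence functions of finite Dirichlet integral that vanish on $\Sigma_-$ can be approximated by functions of bounded support. For $p\in(2,\infty]$, the estimates of Caccioppoli and De Giorgi \cite[Chapter 8]{GT} give
\begin{equation}\label{local}
\sup_{\cA_r}|v|+\|\nabla v\|_{L^2(\cA_r)}\le C\big(r^{-1}\|v\|_{L^2(\cA_r^*)}+r^{1-2/p}\|F\|_{L^p(\cA_r^*)}\big).
\end{equation}
This remains true if $\sA_0$ is replaced by any bounded uniformly elliptic matrix, or if $\Sigma_+$ and $\Sigma_-$ are exchanged.

\section{Flatness at infinity}\label{sec. flat}
Since $q^2=2B-2\Pi(P)$, by (A2) and (A3) there are $\delta,c>0$ such that, outside a compact set,
\begin{equation}\label{delta}
q\ge c\ \mbox{ and }\ 0\le\sK\le c^{-1}\ \mbox{ on }\{P\le\delta\},\qquad\sK\ge c\ \mbox{ on }\{|P|\le\delta\}.
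\end{equation}
In particular, $dP\wedge d\theta\asymp(|\nabla P|^2+|\nabla\theta|^2)\,dx$ on $\{|P|\le\delta\}$. The far part of $\Gamma_+$ is an integral curve of a nonvanishing $C^1$ field, so it is $C^2$. Since $\psi\ge0$, the velocity on the far parts of $\Gamma_\pm$ is a nonnegative multiple of the forward tangent.

\begin{lemma}\label{lem. flat}
For every cavity flow, $P\to0$ and $\uu/q\to(1,0)$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
Let $\Phi:\{\operatorname{Im}\zeta>0\}\to\Omega$ be conformal, with $\Phi(\infty)=\infty$. By the theorems of Carath\'eodory and Kellogg \cite{P92}, $\Phi$ is a homeomorphism of the closures, and $\Phi'$ is continuous and nonzero up to the real axis for $|\zeta|\ge R_0$. We take $R_0$ so large that this region is mapped outside the exceptional compact set. Dirichlet integrals and integrals of forms are conformally invariant, so we may compute them in the variable $\zeta$.

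\textbf{Step 1: The energy is finite.} Let $\eta(|\zeta|)$ be a smooth cut-off function, equal to $1$ on $[2R_0,R]$ and supported in $[R_0,2R]$. We take it independent of $R$ on $[R_0,2R_0]$, and with $|\eta^{(k)}|\le CR^{-k}$ on $[R,2R]$. Put $\chi=\min\{P-\delta,0\}$, which is bounded. From \eqref{stokes} with $f=\eta^2\chi$, the Cauchy-Schwarz inequality and \eqref{delta},
\begin{equation}\label{energy}
\frac12\int_{\{P<\delta\}}\eta^2\,dP\wedge d\theta\le C+\int_\Gamma\eta^2\chi\,d\theta.
\end{equation}
Let $\vartheta=\operatorname{Im}\log\Phi'$. Along $\Gamma_+$ we have $\chi=-\delta$ and $d\theta=d\vartheta$. Along $\Gamma_-$ we have $\chi\,d\theta=0=d\vartheta$. So the boundary term equals $\delta\int_\R\vartheta\,\partial_\xi(\eta^2)\,d\xi$, where $\xi=\operatorname{Re}\zeta$. The part $|\xi|\le2R_0$ of this integral is independent of $R$.

Let $g$ be the restriction of $\partial_\xi(\eta^2)$ to $R\le|\xi|\le2R$, and set $J(y)=\int g(\xi)\vartheta(\xi+iy)\,d\xi$. By Koebe's distortion theorem, $|\nabla\vartheta|\le C/\operatorname{Im}\zeta$. As $g$ has mean zero, this gives $|J(R)|+R|J'(R)|\le C$. As $\vartheta$ is harmonic, it also gives $|J''(y)|=|\int g'\vartheta_\xi|\le C/(Ry)$. Hence
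\[
J(0)=J(R)-RJ'(R)+\int_0^RyJ''(y)\,dy
\]
is bounded independently of $R$. Letting $R\to\infty$ in \eqref{energy}, we obtain
\begin{equation}\label{finite}
\int_{\{|\zeta|>2R_0,\ |P|<\delta\}}\big(|\nabla P|^2+|\nabla\theta|^2\big)<\infty.
\end{equation}

\textbf{Step 2: Good semicircles.} By \eqref{finite}, there are radii $r_j\uparrow\infty$ such that the line integral $\epsilon_j$ of $|\nabla P|+|\nabla\theta|$ over $\{|\zeta|=r_j,\ |P|<\delta\}$ tends to zero. At one end of the semicircle $P=0$, so $|P|\le\epsilon_j$ on all of it for large $j$. Then $q>0$ on it. At the other end we may take $\theta=0$, so also $|\theta|\le\epsilon_j$.

\textbf{Step 3: The pressure between two semicircles.} Let $G_j$ be the half-annulus $r_j<|\zeta|<r_{j+1}$, and let $\max\{\epsilon_j,\epsilon_{j+1}\}<\epsilon<\delta/2$. Reflect $G_j$ across the negative real axis, extending $P$ evenly and $e^{i\theta}$ by conjugation. We obtain a slit annulus $\widehat G_j$ with $|P|<\epsilon$ near its boundary. Hence
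\[
(P,e^{i\theta}):\ O=\widehat G_j\cap\{\epsilon<P<\delta\}\longrightarrow(\epsilon,\delta)\times S^1
\]
is a proper, locally Lipschitz map. Its Jacobian is even under the reflection and is at least $c|\nabla P|^2$. By the degree formula,
\[
\int_OdP\wedge d\theta\in2\pi(\delta-\epsilon)\,\mathbb Z.
\]
By \eqref{finite}, this integral is less than $\pi\delta$ for large $j$. So it vanishes, and $\nabla P=0$ in $O$. The function $(\min\{P,\delta\}-\epsilon)_+$ is then constant in $\widehat G_j$, hence zero. The same argument on $\{-\delta<P<-\epsilon\}$ gives $|P|\le\epsilon$ in $G_j$.

\textbf{Step 4: The angle.} We now know that $P\to0$. So $q\ge c$ near infinity, and $\theta$ has a continuous branch there that vanishes on $\Gamma_-$. Let $f=(\pm\theta-\epsilon)_+$. On each side of $G_j$, either $f=0$ or $P=0$. Thus $\int_{G_j}df\wedge dP=\int_{\partial G_j}f\,dP=0$. The integrand has one sign and is comparable to $|\nabla f|^2$ in absolute value. Therefore $f=0$, that is, $|\theta|\le\epsilon$ in $G_j$.
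\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm. main} (1)]
By Lemma~\ref{lem. flat}, the far part of $\Gamma_+$ is a graph over a half-line $[s_0,\infty)$ with $h'\to0$, and $\psi_{x_2}=\rho u_1\asymp1$ near infinity. For large $R$, the set $\overline\Omega\setminus(-R,R)^2$ meets each vertical line in a half-line. So $(x_1,\psi)$ maps it diffeomorphically onto the complement of a bounded set in the closed upper half-plane.

In these coordinates $B$ is locally independent of $x_1$. We must check that it takes the same value on the upstream and downstream parts of a level set $\{\psi=z\}$. If $z>0$ is a regular value of $\psi\in C^2(\Omega)$, this level set is a one-dimensional manifold, closed in $\R^2$, with exactly two unbounded ends. These ends belong to the same streamline, so the two values agree. By Sard's theorem and continuity, $B=\mathcal B(\psi)$ near infinity for a single function $\mathcal B\in C^1([0,\infty))$. Finally, $\Psi'=\rho_0\sqrt{2\mathcal B(\Psi)}$ and $\Psi(0)=0$ determine $\Psi$, and $U=\Psi'/\rho_0$ is a shear profile by (A3).
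\end{proof}

\section{Growth rate of the cavity}\label{sec. growth}
\subsection{The expansion at infinity}
By Section~\ref{sec. flat}, the functions $w,\tau,P$ of Subsection~\ref{subsec. mises} are defined in $\overline{\cE_{r_0}}$ for some $r_0$, and $\nabla w\to0$. In particular $|X|\asymp|x|$. We have $w=\tau=0$ on $\Sigma_-$, and $w=h$, $P=0$ on $\Sigma_+$.

\begin{proof}[Proof of Theorem~\ref{thm. main} (2) and (3)]
By \eqref{beltrami}, $\tau$ is a homogeneous solution of the mixed problem for the matrix $\sA$. Likewise $P$ is one for the matrix $\sA/\det\sA$, with $\Sigma_\pm$ exchanged. By \eqref{local} and \eqref{hardy}, for large $r$,
\begin{equation}\label{pointwise}
\sup_{\cA_r}|\nabla w|\le Cr^{-1}\|\nabla w\|_{L^2(\cA_r^*)}\le C\|\nabla\tau\|_{L^2(\cA_r^*)}.
\end{equation}

\textbf{Step 1: Almost optimal decay.} As $\tau$ is bounded, Caccioppoli's inequality shows that $E(r)=\|\nabla\tau\|_{L^2(\cE_r)}$ is finite. Let $v$ be the homogeneous solution in $\cE_r$, for the matrix $\sA_0$, that has finite Dirichlet integral and equals $\tau$ on $|X|=r$. Test both equations with $\tau-v$. By \eqref{taylor}, $\|\nabla(\tau-v)\|_{L^2(\cE_r)}\le o(1)E(r)$ as $r\to\infty$. By Lemma~\ref{lem. decay} (2),
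\[
E(\Lambda r)\le\big(C\Lambda^{-1/2}+o(1)\big)E(r)\qquad(\Lambda>1).
\]
We fix $\Lambda$ large, iterate, and use \eqref{pointwise}. This yields
\begin{equation}\label{almost}
|\nabla w|\le C_\epsilon|X|^{-1/2+\epsilon}\quad\mbox{for every }\epsilon>0.
\end{equation}

\textbf{Step 2: The leading term.} By \eqref{system}, $(\cH_\tau,P)=\nabla^\perp w^*$ for a function $w^*$ that vanishes on $\Sigma_+$. Let $\eta$ be a smooth function, equal to $0$ in $B_{2r_0}^+$ and to $1$ near infinity. Then $\eta w$ solves the mixed problem in $\HH$ with right side
\[
F=\sA_0\nabla(\eta w)-\nabla^\perp(\eta w^*).
\]
By \eqref{taylor}, $|F|\le C|\nabla w|^2$ near infinity. By \eqref{almost}, $\|F\|_{L^2(\cA_r)}=O(r^{2\epsilon})$. For small $\epsilon$, Lemma~\ref{lem. expansion} gives a constant $A$ such that the remainder $v=w-AW$ satisfies $\|\nabla v\|_{L^2(\cA_r)}=O(r^{2\epsilon})$.

It follows that $\|\nabla w\|_{L^2(\cA_r)}=O(r^{1/2})$. By \eqref{pointwise}, $|\nabla w|\le C|X|^{-1/2}$, and so $|F|\le C/|X|$. A second application of Lemma~\ref{lem. expansion}, followed by \eqref{hardy} and \eqref{local}, gives
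\begin{equation}\label{remainder}
\|\nabla v\|_{L^2(\cA_r)}+\sup_{\cA_r}|v|\le C.
\end{equation}

The derivative $v_s=\tau-AW_s$ solves the mixed problem near infinity with right side $(\sA_0-\sA)\nabla\tau$. By Meyers' higher integrability estimate \cite{M63}, there is $p>2$ with $r^{1-2/p}\|\nabla\tau\|_{L^p(\cA_r^*)}\le Cr^{-1/2}$. Since $|\sA-\sA_0|\le C|X|^{-1/2}$, \eqref{local} and \eqref{remainder} give $|v_s|\le C/|X|$. This proves all the expansions in (2).

\textbf{Step 3: The value of $A$.} Let $\gamma_r$ be the semicircle $|X|=r$, oriented from $\Sigma_-$ to $\Sigma_+$. The form $U\,d\psi=a(t)\,dt$ has integral zero over it. So $D$ is the integral of \eqref{dragform} over $\gamma_r$. We average over the radii in $(r,2r)$ and use $\int_{\gamma_r}\omega[W]=\frac12$, from Lemma~\ref{lem. W}. We obtain
\[
\Big|D-\frac{A^2}2\Big|\le\frac Cr\int_{\cA_r}\big(|\nabla W||\nabla v|+|\nabla v|^2+|\nabla w|^3\big)\le Cr^{-1/2}.
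\]
Hence $A^2=2D$.

\textbf{Step 4: Zero drag.} If $A=0$, then \eqref{remainder} and \eqref{pointwise} give $|\nabla w|\le C/|X|$, so $|F|\le C|X|^{-2}$. Lemma~\ref{lem. expansion} with $\mu=-1$ gives $\|\nabla w\|_{L^2(\cA_r)}=O(r^{-1/2})$. By \eqref{hardy} and \eqref{local}, $w=O(|X|^{-1/2})$. This proves (3). The last statement of the theorem follows from (2), (3) and \eqref{V}.
\end{proof}

\subsection{When the cavity is a parabola}
\begin{proof}[Proof of Theorem~\ref{thm. parabola}]
Since $h\sim\sqrt{2D}\,V$, it suffices to study $V$. We use the functions $\ell$ and $\sigma$ of \eqref{sigma}, for which $V=V_\sigma$. Let $\bar\sigma(T)=\frac1T\int_0^T\sigma$. Then $\kappa(s)^2=\bar\sigma(\ell(s))$ and $\ell(s)\asymp s$.

Every sequence $R_n\to\infty$ has a subsequence along which $\sigma(R_n\cdot)$ converges weakly-$*$ to some $\sigma_\infty$. By Lemma~\ref{lem. V}, along it
\[
R_n^{-1/2}V(R_ns)\to V_{\sigma_\infty}(s),\qquad\bar\sigma(R_nT)\to\bar\sigma_\infty(T),
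\]
locally uniformly on $(0,\infty)$. By the first limit, $V$ is regularly varying of index $\frac12$ if and only if every $V_{\sigma_\infty}$ is a multiple of $\sqrt s$. By the injectivity in Lemma~\ref{lem. V}, this means that every $\sigma_\infty$ is constant. By the second limit, this is equivalent to the slow variation of $\bar\sigma$, and hence of $\kappa$.

In that case, if $\sigma_\infty=k^2$, then $\kappa(R_n)\to k$ and $V(R_n)^2/R_n\to4/(\pi k)$. So $V(s)^2\sim4s/(\pi\kappa(s))$, which proves (1). If either limit in (2) exists, it is positive and finite, so (1) applies and the other limit exists too. If $U\to U_\infty$, then $\kappa\to\rho_0U_\infty^2(1-U_\infty^2/c_0^2)^{-1/2}$, which gives \eqref{LC}.
\end{proof}

\section{Well-posedness}\label{sec. exist}
Since $\varrho$ is concave, $\Pi(P)\to\infty$ as $P\to\infty$. Moreover, $M^2=(U^2-2\Pi(P))\varrho'(P)$ is nonincreasing in $P$ as long as $q>0$.

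\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm. exist} (1)]
For a regular flow, $(s,t)$ are global coordinates. The function $w$ is continuous on $\overline\HH$ and $C^1$ except at $(-L,0)$. On $\Sigma_-$ it equals $N$, extended by zero.

For fixed $t$, the pressures with $q>0$ and $M<1$ form an interval. On it, $\rho_0U/(\rho q)$ increases from some $m_*\ge0$ to $+\infty$. By \eqref{gradw}, the subsonic values of $\nabla w$ form the convex set $\{1+w_t>m_*\sqrt{1+w_s^2}\}$.

Let $w^1,w^2$ come from two regular flows, with coefficients $A_1\ge A_2$ in Theorem~\ref{thm. main}. By \eqref{system}, $v=w^1-w^2$ is a homogeneous solution of the mixed problem away from $(-L,0)$, for the matrix $\bar\sA$ obtained by averaging $\sA$ over the segment from $\nabla w^2$ to $\nabla w^1$. This matrix is symmetric, continuous and positive definite away from $(-L,0)$, and it is bounded and uniformly elliptic near infinity.

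As $W\ge0$, Theorem~\ref{thm. main} shows that $v$ is bounded below. For $\epsilon>0$, the function $f=(-v-\epsilon)_+$ is therefore bounded. It vanishes on $\Sigma_-$ and near $(-L,0)$. Testing with $\eta^2f$ gives
\[
\int\eta^2\,\bar\sA\nabla f\cdot\nabla f\le4\int f^2\,\bar\sA\nabla\eta\cdot\nabla\eta.
\]
For logarithmic cut-off functions $\eta\uparrow1$, the right side tends to zero. So $f=0$, and hence $v\ge0$.

Suppose that $v\not\equiv0$. We use the reflection described in Appendix~\ref{app. linear}. By Harnack's inequality, $v>0$ on $\Sigma_+$. By the Harnack, Carleson and De Giorgi estimates, the functions $v(rX)/v(r,0)$ are locally bounded and equicontinuous as $r\to0$. Each limit is a positive homogeneous solution in $\HH$ for the constant matrix $\bar\sA(0)$. A linear change of variables that fixes the $s$-axis makes it harmonic. After even reflection and the square root map, it is a positive harmonic function in a half-plane with zero boundary values, so it is linear. Hence its trace on $\Sigma_+$ is $\sqrt s$.

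It follows that $v(2r,0)/v(r,0)\to\sqrt2$ as $r\to0$, so $v(r,0)/r$ is unbounded. But $v$ is $C^1$ at the origin and $v(0)=0$. This contradiction shows that $w^1=w^2$, and the two flows coincide.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{thm. exist} (2) and (3)]
\textbf{Step 1: Choice of constants.} Let $C_1=C_1(L,K)$ be the constant found in Step 3 below. For $\bar U>0$, put $Q(P)=\frac12\log(1-2\Pi(P)/\bar U^2)$. Call $\bar U$ admissible if there is a negative $P_1\in I$ with
\begin{equation}\label{admissible}
M_1^2:=\big(\bar U^2-2\Pi(P_1)\big)\varrho'(P_1)<1,\qquad(1-M_1^2)\,Q(P_1)>C_1\beta.
\end{equation}
Let $U_*\le c_0$ be the supremum of the admissible numbers. If we fix $P_1$ close to $0$ and let $\bar U\to0$, we see that $U_*>0$. If we fix $\bar U<c_0$ and take $P_1$ close to $0$, we see that $\bar U$ is admissible for all small $\beta\ge0$. If $\varrho$ is constant on $\R$, every $\bar U$ is admissible, as we may let $P_1\to-\infty$. This proves (3). From now on we fix an admissible $\bar U\ge\sup U$ and its $P_1$.

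Extend $N$ by zero to the left and linearly to the right, and let $N_k$ be its mollification at scale $1/k$. On $(-\infty,0]$ we have $0\le N_k'\le K$ and $N_k''\ge-\beta$, and $N_k=0$ for $s\le-L-1$. Hence $\int_{-\infty}^0|N_k''|\le C$.

\textbf{Step 2: The fixed point problem.} Let $\mathcal X$ be the space of continuous pairs $(\tau,P)$ on $\overline\HH$ that tend to zero at infinity. For $0<\epsilon<\inf U^2$, consider the bounded open neighborhood of $0$
\[
\mathcal O=\big\{(\tau,P)\in\mathcal X:\ \sup|\tau|<K+1,\ \ \inf P>P_1,\ \ \inf\big(U^2-2\Pi(P)\big)>\epsilon\big\}.
\]
On $\overline{\mathcal O}$ we have $M\le M_1$, and $\sA$ is uniformly elliptic with constants depending on $\epsilon$.

Given $(\bar\tau,\bar P)\in\overline{\mathcal O}$, put $\bar\sA=\sA(\bar\tau,\bar P,t)$. Let $\tau$ minimize $\int_\HH\bar\sA\nabla\tau\cdot\nabla\tau$ subject to $\tau=N_k'$ on $\Sigma_-$. Then $0\le\tau\le K$. By the Euler-Lagrange equation, there is a unique $P$ with $\nabla^\perp P=\bar\sA\nabla\tau$ and $P=0$ on $\Sigma_+$. We set $T(\bar\tau,\bar P)=(\tau,P)$.

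The Caccioppoli and Poincar\'e inequalities on annuli give, by hole filling, some $\alpha>0$ with
\[
\|\nabla\tau\|_{L^2(\HH\cap B_r(X))}\le Cr^\alpha\quad(X\in\overline\HH,\ r\le1),\qquad\|\nabla\tau\|_{L^2(\cE_r)}\le Cr^{-\alpha}\quad(r\ge1).
\]
The same bounds hold for $P$. By Morrey's lemma, \eqref{hardy} and \eqref{local}, the pair $(\tau,P)$ is bounded in $C^\alpha$ and is $O(|X|^{-\alpha})$, uniformly on $\overline{\mathcal O}$. So $T:\overline{\mathcal O}\to\mathcal X$ is compact. It is continuous because the minimizer is unique. By the Leray-Schauder theorem, $T$ has a fixed point, provided that no solution of
\begin{equation}\label{homotopy}
(\tau,P)=\nu\,T(\tau,P),\qquad0\le\nu\le1,
\end{equation}
lies on $\partial\mathcal O$.

A solution of \eqref{homotopy} solves \eqref{beltrami} with H\"older coefficients. So it is $C^{1,\alpha}$ locally in $\overline\HH\setminus\{0\}$. By Subsection~\ref{subsec. mises}, it defines a flow past the nose $\nu N_k$, in the epigraph $\Omega$ of a nondecreasing $K$-Lipschitz function. We now estimate this flow in the physical variables, with constants independent of $\epsilon$ and $\nu$.

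\textbf{Step 3: Lower bound for the pressure.} For $j>0$, the function $f=(Q(P)-j)_+$ has compact support and vanishes near $\overline{\Gamma_+}$. We have $-1/Q'(P)=\rho(\bar U^2-2\Pi)\ge\rho q^2$. Along the nose, $-d\theta\le\beta\,dx_1$. So \eqref{stokes} gives
\begin{equation}\label{stamp}
\int_\Omega|\nabla f|^2\le\beta'\int_{-L-1}^0f\,dx_1,\qquad\beta'=\frac\beta{1-M_1^2},
\end{equation}
where the last integral is that of the trace on $\Gamma$. Since $f=0$ on $\Gamma_+$, this trace satisfies $\|f\|_{L^4(-L-1,0)}\le C(L,K)\|\nabla f\|_{L^2(\Omega)}$.

Let $\mu(j)$ be the measure of the set of $x_1\in(-L-1,0)$ where the trace is positive. By \eqref{stamp} and H\"older's inequality, $\|f\|_{L^4}\le C\beta'\mu(j)^{3/4}$. Therefore
\[
(j'-j)^4\mu(j')\le(C\beta')^4\mu(j)^3\qquad(j'>j>0).
\]
Stampacchia's iteration gives $\mu(j)=0$ for $j>C_1(L,K)\beta'$. For such $j$, \eqref{stamp} shows that $f=0$ in $\Omega$. By \eqref{admissible}, $\sup Q(P)\le C_1\beta'<Q(P_1)$. That is, $\inf P>P_1$.

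\textbf{Step 4: No stagnation far away.} Take $\delta$ as in \eqref{delta}; it depends only on $\varrho$, $\inf U$ and $\sup U$. Use \eqref{stokes} with $f=(\min\{P,\delta\}-j)_+$, and let $j\downarrow0$. We obtain
\[
\int_{\{0<P<\delta\}}|\nabla P|^2\le C\delta\int_{-\infty}^0|N_k''|\le C.
\]
Let $B_{R_0}$ contain all the noses. For $r>R_0$, the set $\Omega\cap\partial B_r$ is an arc ending on $\Gamma_+$. If $P$ reached $\delta/2$ on this arc for every $r\in(R_0,R_1)$, the integral above would be at least $c\delta^2\log(R_1/R_0)$. So there is $R_1$, independent of $k$, such that $P<\delta/2$ on one of these arcs. Now use \eqref{stokes} with $f=(P-\delta/2)_+$ outside this arc and $f=0$ inside. The boundary term vanishes, so $f=0$. Hence $q\ge c$ in $\Omega\setminus B_{R_1}$.

\textbf{Step 5: No stagnation near the nose.} On the subsonic branch, Bernoulli's law defines $1/\rho=g(|\nabla\psi|^2,\psi)$. With $\mathcal B(\Psi(t))=\frac12U(t)^2$, the stream function solves
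\[
\nabla\cdot(g\nabla\psi)=\frac{\mathcal B'(\psi)}{g},\qquad\mbox{or equivalently}\qquad\mathsf G_{ij}\psi_{x_ix_j}=\frac{\rho\,\mathcal B'(\psi)}{1-M^2};
\]
see \cite[Section 2]{Z26} for the first form. The matrix $\mathsf G$ has eigenvalues $1/\rho$ and $1/(\rho(1-M^2))$. The two first derivatives of $g$ are $\varrho'/(2\rho^3(1-M^2))$ and $-\varrho'\mathcal B'/(\rho(1-M^2))$. None of these quantities degenerates as $q\to0$.

We differentiate the equation in $x_2$. The positive function $\varphi=\psi_{x_2}=\rho u_1$ then solves a linear, uniformly elliptic equation in divergence form, whose lower order coefficients are bounded on bounded sets. So $\varphi$ obeys Harnack's inequality. As $\Omega$ is Lipschitz, the boundary weak Harnack inequality \cite[Theorem 8.26]{GT} also gives, for $x\in\Gamma$ and bounded $|x|$ and $r$,
\begin{equation}\label{weakH}
\inf_{\Omega\cap B_{r/4}(x)}\varphi\ge c\inf_{\Gamma\cap B_r(x)}\varphi.
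\end{equation}
On $\Gamma_+$ we have $\varphi\ge\rho_0U(0)/\sqrt{1+K^2}$.

Let $x^0\in\Gamma\cap B_{10R_1}$ with $x_1^0<0$, and put $d=|x_1^0|$. There is a disc $B_{\iota d}(x^*)\subset\Omega$ tangent to $\Gamma$ at $x^0$. Here $\iota>0$ depends only on $K$, $R_1$ and a bound for $N_k''$ near $x_1^0$. Apply \eqref{weakH} with $r=d$ at the point of $\Gamma_+$ with abscissa $d$, and then use a Harnack chain. This gives $\varphi\ge c$ in $B_{3\iota d/4}(x^*)$. Integrating vertically, we get $\psi\ge cd$ in $B_{\iota d/2}(x^*)$.

Since $U'(0)\le0$, we have $\mathcal B'(0)\le0$, and so $\mathsf G_{ij}\psi_{x_ix_j}\le C\psi$ on bounded sets. Hopf's barrier in $B_{\iota d}(x^*)\setminus B_{\iota d/2}(x^*)$ now gives $|\nabla\psi(x^0)|\ge c$. Hence $\varphi\ge c$ on $\Gamma\cap B_{10R_1}$. By \eqref{weakH} and Harnack's inequality, $\varphi\ge c$ in $\Omega\cap B_{R_1}$.

Together with Step 4, this gives $q\ge c_k>0$ in $\Omega$. The constant depends on $k$ only through $\iota$. So outside any fixed neighborhood of $(-L,0)$, the same argument gives a bound that is uniform for large $k$.

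\textbf{Step 6: Passage to the limit.} Choose $\epsilon<c_k^2$. By Steps 3--5 and $0\le\tau\le K$, no solution of \eqref{homotopy} lies on $\partial\mathcal O$. So $T$ has a fixed point $(\tau_k,P_k)$, with a corresponding function $w_k$.

We have $\partial x_2/\partial t=\rho_0U/(\rho u_1)\ge c$. Hence points $X$ away from $(-L,0)$ correspond to points $x$ away from $(-L,0)$. Outside any neighborhood of this point, the matrices $\sA$ are therefore uniformly elliptic and the data $N_k'$ are uniformly Lipschitz, for large $k$. By the local estimates of Step 2, a subsequence of $(\tau_k,P_k,w_k)$ converges locally uniformly in $\overline\HH\setminus\{(-L,0)\}$. The limit solves \eqref{gradw} and \eqref{beltrami}, and $(\tau,P)$ is $C^1$ except on $[-L,0]\times\{0\}$. It satisfies
\[
0\le\tau\le K,\qquad P\ge P_1,\qquad q>0,\qquad M\le M_1,
\]
with $w=N$ on $\Sigma_-$ and $P=0$ on $\Sigma_+$. As $|w_s|\le K$, $w$ is also continuous at $(-L,0)$. So $(s,t)\mapsto(s,t+w)$ is a homeomorphism of $\overline\HH$ onto a closed epigraph, and it carries the limit to a regular cavity flow with incoming profile $U$. Finally $h'\ge0$ and $h(0)=N(0)>0$, so $D>0$ by Theorem~\ref{thm. main}.
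\end{proof}

\appendix
\section{ODE analysis and the profile $W$}\label{app. ODE}
Fix $\lambda\in(0,1)$ with $\lambda\le a,b\le\lambda^{-1}$. Define $\ell$ and $\sigma$ by
\begin{equation}\label{sigma}
\ell(t)=\int_0^t\frac{dt'}{b(t')},\qquad\sigma(\ell(t))=a(t)b(t).
\end{equation}
In the variable $\ell$, the equation for $\phi_\xi$ is $\phi_{\ell\ell}=\xi^2\sigma\phi$, and
\[
m(\xi)=\min\Big\{\int_0^\infty(\phi_\ell^2+\xi^2\sigma\phi^2)\,d\ell:\ \phi(0)=1\Big\}.
\]
This makes sense for every measurable $\sigma$ with values in $[\lambda^2,\lambda^{-2}]$. The minimizer is positive. Comparison with constant coefficients on each half-line $[\ell,\infty)$ gives
\begin{equation}\label{phi}
\lambda|\xi|\le-\frac{\phi_\ell}{\phi}\le\frac{|\xi|}\lambda,\qquad0<\phi\le e^{-\lambda|\xi|\ell},\qquad\lambda|\xi|\le m(\xi)\le\frac{|\xi|}\lambda.
\end{equation}
By \eqref{symbol}, $\log|m_+|$ is the Poisson integral of $\frac12\log m$. So $|m_+(\zeta)|\asymp|\zeta|^{1/2}$ in the right half-plane.

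Recall that a complete Bernstein function is a holomorphic function on $\mathbb C\setminus(-\infty,0]$ that is nonnegative on $(0,\infty)$ and has nonnegative imaginary part in the upper half-plane. We use two known results.
\begin{itemize}
\item[(K1)] (Krein; see \cite[Theorem 3.1]{KM18}.) $m(\xi)$ is a complete Bernstein function of $\xi^2$, and it determines $\sigma$ almost everywhere.
\item[(K2)] (Kwa\'snicki, and Kim-Song-Vondra\v cek; see \cite[Section 2.1]{KMR13}.) For such $m$, the function $m_+$ is a complete Bernstein function, and $m_+(i\xi)m_+(-i\xi)=m(\xi)$. Moreover, $1/m_+$ is a constant plus the Laplace transform of a completely monotone function.
\end{itemize}
Here the constant is zero, since $m_+(\infty)=\infty$. We write $V_\sigma'$ for the completely monotone function, and $V_\sigma$ for its primitive with $V_\sigma(0)=0$, extended by zero to $s<0$.

\begin{lemma}\label{lem. V}
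One has $V_\sigma(s)\asymp s^{1/2}$ and $V_\sigma'(s)\asymp s^{-1/2}$ for $s>0$, with constants depending only on $\lambda$. Moreover,
\[
V_{\sigma(R\,\cdot)}(s)=R^{-1/2}V_\sigma(Rs),\qquad V_{k^2}(s)=2\sqrt{\frac{s}{\pi k}}\quad\mbox{for constant }k>0.
\]
The map $\sigma\mapsto V_\sigma$ is injective, and it takes weak-$*$ convergence to locally uniform convergence.
\end{lemma}
\begin{proof}
Since $V_\sigma'$ is nonincreasing, $sV_\sigma'(s)\le V_\sigma(s)\le e/m_+(1/s)\le C\sqrt s$. Also
\[
c\sqrt{s/\epsilon}\le\frac1{m_+(\epsilon/s)}\le V_\sigma(s)+\frac s\epsilon V_\sigma'(s),
\]
and a small fixed $\epsilon$ gives the lower bounds. Replacing $\sigma$ by $\sigma(R\,\cdot)$ replaces $m(\xi)$ by $Rm(\xi/R)$, and $m_+(\zeta)$ by $R^{1/2}m_+(\zeta/R)$. For $\sigma=k^2$ one has $m_+(\zeta)=\sqrt{k\zeta}$. This gives the two formulas. Injectivity follows from (K1) and (K2).

Let $\sigma_n\to\sigma$ weakly-$*$. By \eqref{phi} and the equation, the minimizers converge in $C^1_{loc}$ to the decaying solution for $\sigma$. So the functions $m$ converge pointwise, and the functions $m_+$ do so by dominated convergence. The continuity theorem for Laplace transforms finishes the proof.
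\end{proof}

\begin{lemma}\label{lem. W}
The function $W$ is a homogeneous solution of the mixed problem in $\HH$, and $W_s$ is one away from the origin. One has $W(\cdot,0)=V_\sigma$ and
\[
0\le W\le C|X|^{1/2},\qquad0\le W_s\le C|X|^{-1/2},\qquad\|\nabla W\|_{L^2(\cA_r)}\asymp r^{1/2}.
\]
For each semicircle $\gamma_r=\{|X|=r\}$, oriented from $\Sigma_-$ to $\Sigma_+$, one has $\int_{\gamma_r}\omega[W]=\frac12$.
\end{lemma}
\begin{proof}
\textbf{Step 1: The equation.} Along with $W$, consider
\[
W^*(s,t)=\frac1{2\pi}\int_\R\frac{e^{is\xi}\,b(t)\phi_\xi'(t)+m(\xi)}{(i\xi)^2\,m_+(i\xi)}\,d\xi.
\]
By \eqref{phi}, both integrands are bounded by $C|\xi|^{-3/2}\min\{1,|X||\xi|\}$. So $W$ and $W^*$ are real, continuous and $O(|X|^{1/2})$. The frequencies $|\xi|\le1$ contribute a Lipschitz function to $W$. By Plancherel's theorem, the other frequencies contribute a function whose $\sA_0$-energy is
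\[
\frac1{2\pi}\int_{|\xi|>1}\frac{m(\xi)}{\xi^2|m_+(i\xi)|^2}\,d\xi=\frac1\pi.
\]
Thus $W\in H^1_{loc}(\overline\HH)$. The equation for $\phi_\xi$ gives $\sA_0\nabla W=\nabla^\perp W^*$.

On $t=0$ we have, by (K2),
\[
W=\frac1{2\pi i}\int_{i\R}\frac{e^{s\zeta}-1}{\zeta\,m_+(\zeta)}\,d\zeta,\qquad W^*=\frac1{2\pi}\int_\R\frac{(e^{is\xi}-1)\,m_+(-i\xi)}{\xi^2}\,d\xi.
\]
Move the first contour to $\operatorname{Re}\zeta=1$. The Laplace inversion formula gives $W(s,0)=V_\sigma(s)$ for all real $s$. For $s\ge0$, close the second contour in the upper half-plane; this gives $W^*(s,0)=0$. Thus $W=0$ on $\Sigma_-$ and $W^*=0$ on $\Sigma_+$, so $W$ is a homogeneous solution.

The coefficients do not depend on $s$. By difference quotients, $W_s$ is a homogeneous solution away from the origin. The upper bounds now follow from \eqref{local}. The lower bound for $\|\nabla W\|_{L^2(\cA_r)}$ follows from $V_\sigma(s)\ge c\sqrt s$, by integration along semicircles.

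\textbf{Step 2: Signs.} Let $v$ be continuous on $\overline\HH$, with $\nabla\cdot(\sA_0\nabla v)=0$, $v=o(|X|)$ at infinity, and $v\ge0$ on $t=0$. The function
\[
Z=s^2-2\int_0^t\frac1{b(t')}\int_0^{t'}a(t'')\,dt''\,dt'+CR\,\ell(t)
\]
solves the same equation. If $C=C(\lambda)$ is large, then $Z\ge s^2+Rt$ on $[-R,R]\times[0,R]$. By the maximum principle, $v\ge-o(R^{-1})Z$ there. Letting $R\to\infty$ gives $v\ge0$. We apply this to $W$ and to $W(s+\epsilon,t)-W(s,t)$.

\textbf{Step 3: The flux.} As $a,b\in C^1$, the function $W$ is locally in $W^{2,p}$ on $\overline\HH\setminus\{0\}$, for every finite $p$. We compute
\[
d\,\omega[W]=-W_s\,\nabla\cdot(\sA_0\nabla W)\,ds\wedge dt=0.
\]
The form vanishes along $\Sigma_\pm$, so $J=\int_{\gamma_r}\omega[W]$ does not depend on $r$. It is also unchanged when $W,a,b$ are replaced by $r^{-1/2}W(r\,\cdot)$, $a(r\,\cdot)$, $b(r\,\cdot)$.

Let $r\to0$. By elliptic estimates, the rescaled functions are precompact in $C^1_{loc}(\overline\HH\setminus\{0\})$. Any limit is $O(|X|^{1/2})$ and solves $a(0)v_{ss}+b(0)v_{tt}=0$. By Lemma~\ref{lem. V}, its boundary values are $V_{k^2}$, where $k^2=a(0)b(0)$. By Step 2, the limit is $\operatorname{Re}f(z)$, with
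\[
f(z)=2\sqrt{\frac z{\pi k}},\qquad z=s+it\sqrt{a(0)/b(0)}.
\]
For this function, $\omega=-\frac k2\operatorname{Im}\big(f'(z)^2dz\big)=-\frac1{2\pi}\,d\arg z$. Hence $J=\frac12$.
\end{proof}

\section{Decay estimates for the linearized equation}\label{app. linear}
Reflect a homogeneous solution evenly across $\Sigma_+$, and then halve the polar angle. The result solves a symmetric, uniformly elliptic equation in divergence form in a half-plane, with zero boundary values. Points of $\Sigma_+$ become interior points.

For such equations we have the Carleson estimate and the boundary Harnack principle \cite{CFMS81,DS20}, with scale invariant constants. The first says that a positive solution in a half-ball, vanishing on the flat side, is bounded in the concentric half-ball of half the radius by $C$ times its value at a fixed interior point. The second says that if $v$ and $v_0>0$ are two solutions vanishing on the flat side, with $|v|\le1$ and $v_0=1$ at that point, then $v/v_0$ is bounded in $C^\alpha$ in the smaller half-ball. Below, $\alpha=\alpha(\lambda)>0$ is this exponent.

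\begin{lemma}\label{lem. decay}
Let $0<r<R$.
\begin{itemize}
\item[(1)] If $v$ is a homogeneous solution in $B_R^+$, then
\[
\|\nabla v\|_{L^2(B_r^+)}\le C(r/R)^{1/2}\|\nabla v\|_{L^2(B_R^+)}.
\]
\item[(2)] If $v$ is a homogeneous solution in $\cE_r$ with finite Dirichlet integral, then
\[
\|\nabla v\|_{L^2(\cE_R)}\le C(r/R)^{1/2}\|\nabla v\|_{L^2(\cE_r)}.
\]
\item[(3)] If $v$ is a homogeneous solution in $\HH$ and $\|\nabla v\|_{L^2(B_R^+)}=o(R^{1/2+\alpha})$ as $R\to\infty$, then $v$ is a multiple of $W$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $R\ge10r$. For (1) and (3), we compare $v$ with $W$. Local boundedness, \eqref{hardy}, the bound $W(s,0)\ge c\sqrt s$ and the boundary Harnack principle give
\[
\sup_{B_{R/4}^+}\frac{|v|}W+\Big(\frac Rr\Big)^\alpha\operatorname*{osc}_{B_r^+}\frac vW\le CR^{-1/2}\|\nabla v\|_{L^2(B_R^+)}.
\]
Since $W\le C|X|^{1/2}$, Caccioppoli's inequality gives (1). Letting $R\to\infty$ gives (3).

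For (2), we compare $v$ with $W_s$. By \eqref{hardy} and \eqref{local}, $v\to0$ at infinity and $|v|\le C\|\nabla v\|_{L^2(\cE_r)}$ in $\cE_{2r}$. Since $W_s(3r,0)\ge cr^{-1/2}$, the Harnack and boundary Harnack principles give
\[
|v|\le Cr^{1/2}\|\nabla v\|_{L^2(\cE_r)}\,W_s\qquad\mbox{on }|X|=3r.
\]
By the maximum principle, this holds throughout $\cE_{3r}$. We now use $W_s\le C|X|^{-1/2}$, apply \eqref{local}, and sum over dyadic annuli.
\end{proof}

\begin{lemma}\label{lem. expansion}
Let $v$ solve the mixed problem in $\HH$ with right side $F\in L^2_{loc}(\overline\HH)$. Suppose that, as $r\to\infty$,
\[
\|\nabla v\|_{L^2(\cA_r)}=o(r^{1/2+\alpha}),\qquad\|F\|_{L^2(\cA_r)}=O(r^\mu),
\]
where $\mu<\frac12$ and $\mu\ne-\frac12$. Then there is a constant $A$, independent of the choice of $\mu$, such that
\[
\|\nabla(v-AW)\|_{L^2(\cA_r)}=O\big(r^{\max\{\mu,-1/2\}}\big).
\]
\end{lemma}
\begin{proof}
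Let $S_0=B_2^+$, and $S_k=\cA_{2^k}$ for $k\ge1$. Let $v_k$ be the solution in $\HH$ with finite Dirichlet integral and right side $F\mathbf 1_{S_k}$. Then $\|\nabla v_k\|_{L^2(\HH)}\le C2^{k\mu}$. By Lemma~\ref{lem. decay} (1) and (2),
\[
\|\nabla v_k\|_{L^2(S_j)}\le C\,2^{k\mu}\,2^{-|j-k|/2}.
\]
So $\tilde v=\sum_kv_k$ converges in $H^1_{loc}(\overline\HH)$, and $\|\nabla\tilde v\|_{L^2(S_j)}\le C2^{j\max\{\mu,-1/2\}}$. By Lemma~\ref{lem. decay} (3), $v-\tilde v=AW$ for some $A$. This constant is unique, because $\|\nabla W\|_{L^2(\cA_r)}\asymp r^{1/2}$.
\end{proof}

\end{document}
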